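\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
        {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Simultaneous resolution of triple covers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
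  Abhyankar asked whether the source and the target of a finite morphism of
  surfaces can be resolved in such a way that the morphism stays finite. We
  prove that they can if the degree is three, for all excellent surfaces and
  with no condition on separability or on the residue characteristics. This was
  the only degree for which the answer was unknown. We also determine, in every
  characteristic, the finite groups $G$ such that all $G$-covers of surfaces
  can be resolved in this way.
\end{abstract}

\section*{Introduction}

Let $f:X\to Y$ be a finite surjective morphism of excellent surfaces. By
Lipman's theorem both surfaces have regular modifications, but a morphism
between two such modifications will usually contract curves. A {\em
simultaneous resolution} of $f$ is a pair of regular modifications $X'\to X$
and $Y'\to Y$ such that $f$ lifts to a finite morphism $X'\to Y'$.

The existence of simultaneous resolutions was first studied by Abhyankar
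\cite{Abh56}. He found counterexamples of degree greater than three, and he
gave a positive answer for Galois covers of algebraic surfaces whose degree is
two or three and differs from the characteristic. Liu and Lorenzini
\cite[\S 7]{LL99} treated Galois covers of models of curves with inertia groups
of order at most three, in any residue characteristic. Double covers in
characteristic two were studied by Gu, Sun and Zhou \cite[\S 6]{GSZ}, and
Liu \cite{Liu25} recently settled degree two for all excellent surfaces. For
complex triple covers, Galois or not, there are the canonical resolutions of
Ashikaga \cite{Ash92} and Tan \cite{Tan02}. Purely inseparable covers of prime
degree over a perfect field can be handled with Giraud's normal form
\cite{Gir83}.

What remains is degree three in general. The typical missing case is a
non-Galois triple cover in residue characteristic three. Here the branch locus
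no longer determines the singularities. Passing to the Galois closure does not
help either, because the closure may have no simultaneous resolution (Example
\ref{exa:S3}).

Our main result (Theorem \ref{mainthm}) is that every morphism of degree at most
three has a simultaneous resolution. The proof uses no equations. After a
preliminary modification, $Y$ is regular and $X$ has only rational
singularities. When we blow up a point of $Y$, the pullback of the exceptional
line has self-intersection $-\deg f$. A rational singularity above the point
accounts for at least two units of this number, so at most one unit is left for
base points. This is enough to make a simple invariant of the singularity drop.

As an application we decide, in every characteristic, which finite groups have
the property that all their Galois covers can be simultaneously resolved
(Theorem \ref{galthm}). The answer in characteristic two and three differs from
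the tame one. All our results are about dimension two.

\section{The main results} \label{sec1}

\subsection{} \label{sec1.1}

By a {\em surface} we mean an integral, separated, excellent noetherian scheme
of dimension two. Local schemes are allowed. A {\em modification} is a proper
birational morphism of surfaces. Let $Y$ be a surface with function field $K$
and let $L/K$ be a finite extension. We write $Y_L$ for the normalization of $Y$
in $L$; it is finite over $Y$.

In a simultaneous resolution, $X'$ is the normalization of $Y'$ in the function
field of $X$. Since we may start by resolving $Y$, Abhyankar's question takes
the following form.

\begin{prob} \label{mainprob}
  Let $Y$ be a regular surface. For which $L/K$ is there a regular
  modification $Y'\to Y$ such that $Y'_L$ is regular?
\end{prob}

In degree two the problem is solved.

\begin{thm}[Liu] \label{liuthm}
  If $[L:K]=2$, such a modification exists.
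\end{thm}

\begin{proof}
See \cite[Corollary 3.12]{Liu25}.
\end{proof}

We shall not use this theorem. Our argument gives another proof of it.

\subsection{} \label{sec1.2}

There is a natural candidate for $Y'$. Set $Y_0:=Y$. Given $Y_i$, let
$S_i\subset Y_i$ be the image of the singular locus of $(Y_i)_L$. This is a
finite set of closed points, and we let $Y_{i+1}\to Y_i$ be the blow-up of
$S_i$. We call
\[
   Y=Y_0\leftarrow Y_1\leftarrow Y_2\leftarrow\cdots
\]
the {\em canonical sequence} of $(Y,L)$. It {\em terminates} if $S_r=\emptyset$
for some $r$.

\begin{thm} \label{mainthm}
  Let $Y$ be a regular surface with function field $K$, and let $L/K$ be any
  extension of degree at most three.
  \begin{enumerate}
  \item[(i)]
    The canonical sequence of $(Y,L)$ terminates, say at $Y_r$. Every regular
    modification $Y'\to Y$ with $Y'_L$ regular factors through $Y_r$.
  \item[(ii)]
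    Suppose that $Y_L$ has only rational singularities, and that the minimal
    resolution of each has at most $n$ exceptional curves. Then one can take
    $r\leq 2n$.
  \end{enumerate}
  In particular, every finite surjective morphism of surfaces of degree at most
  three has a simultaneous resolution.
\end{thm}

The proof is given in Section \ref{sec4}. A finite surjective morphism of
regular surfaces is flat, so we obtain the following statement about curves. It
applies for instance to a trigonal curve and its map to $\PP^1$.

\begin{cor} \label{cor:curves}
  Let $\OO$ be an excellent Dedekind domain, and let $C\to D$ be a finite
  morphism of degree three between integral regular projective curves over its
  fraction field. Every regular projective model of $D$ over $\OO$ is dominated
  by a regular projective model $\mathcal{D}$ such that $C\to D$ extends to a
  finite flat morphism from a regular model of $C$ to $\mathcal{D}$.
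\end{cor}

\subsection{} \label{sec1.3}

We now turn to Galois extensions.

\begin{defn} \label{def:adm}
  Let $p$ be a prime or zero. A finite group $G$ is {\em $p$-admissible} if
  \begin{enumerate}
  \item[(a)] every element of $G$ has order at most three,
  \item[(b)] if $p>0$, then $p^2$ does not divide $|G|$, and
  \item[(c)] if $p=3$, then $G$ has no subgroup isomorphic to $S_3$.
  \end{enumerate}
\end{defn}

\begin{thm} \label{galthm}
  Let $G$ be a finite group.
  \begin{enumerate}
  \item[(i)]
    Let $Y$ be a regular surface with function field $K$, and let $L/K$ be
    Galois with group $G$. If $G$ is $p$-admissible for every residue
    characteristic $p$ of $Y$, then the canonical sequence of $(Y,L)$
    terminates.
  \item[(ii)]
    Let $k$ be an algebraically closed field of characteristic $p\geq0$, and
    suppose that $G$ is not $p$-admissible. Then there is a Galois extension
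    $L/K$ of two-dimensional function fields over $k$, with group $G$, such that
    no smooth projective model of $K$ has a smooth normalization in $L$.
  \end{enumerate}
\end{thm}

This is proved in Section \ref{sec5}. It shows, for example, that simultaneous
resolution holds for all $(\ZZ/2)^2$-covers exactly when $p\neq2$, and for all
$S_3$-covers exactly when $p\neq3$.

\begin{rem} \label{rem:sharp}
  The bound on the degree in Theorem \ref{mainthm} is sharp over every
  algebraically closed field. For each $d\geq4$, apply Corollary
  \ref{cor:birational} below to the separable extension $k(s,b)/k(a,b)$ with
  $a=s^d/(1+s)$. One obtains an extension of degree $d$ for which no smooth
  projective model has a smooth normalization. Taking $a=s^{p^m}$ with
  $p^m\geq4$ gives purely inseparable examples.
\end{rem}

\subsection{} \label{sec1.4}

Our first example shows that the number of exceptional curves need not drop
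along the canonical sequence.

\begin{exa} \label{exa:E8}
  Let $k$ be algebraically closed, let $Y=\Spec k[u,v]$, and let $X=Y_L$ be given
  by $z^3+u^2+v^5=0$. The origin is a rational double point of type $E_8$. On its
  minimal resolution, the ideal $(u,v)$ cuts out the fundamental cycle together
  with one simple base point. This point lies on the curve $E$ at the end of the
  long arm. To pass to $(Y_1)_L$, one blows up the base point and contracts the
  strict transforms of all eight curves. The new singularity again has eight
  exceptional curves, but $E$ now has self-intersection $-3$.
\end{exa}

The second example separates a triple cover from its Galois closure.

\begin{exa} \label{exa:S3}
  Let $k$ be algebraically closed of characteristic three. The substitutions
  $s\mapsto s+1$ and $s\mapsto -s$ define an action of $S_3$ on $M:=k(s,b)$, with
  fixed field $K=k((s^3-s)^2,b)$. The subfield $L:=k(s^2,b)$ is a non-Galois
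  cubic extension of $K$. By Theorem \ref{mainthm}, the canonical sequence of
  $(Y,L)$ terminates for every regular model $Y$ of $K$. On the other hand, $M/K$
  has ramification index six along $s=\infty$. By Proposition \ref{prop:chain},
  there is a regular model $Y$ for which the canonical sequence of $(Y,M)$ does
  not terminate.
\end{exa}

\section{Modifications and rational singularities} \label{sec2}

This section reduces Problem \ref{mainprob} to covers with rational
singularities and introduces the invariant used in the proof of Theorem
\ref{mainthm}.

\subsection{} \label{sec2.1}

We use the following standard results; see \cite{Lip69}, \cite{Lip78} and
\cite{Stacks}.
\begin{itemize}
\item
  Every surface has a regular modification. A normal surface has finitely many
  singular points and a unique minimal resolution, through which every regular
  modification factors.
\item
  A modification between regular surfaces is a composition of blow-ups of closed
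  points. If it is not an isomorphism over a neighborhood of a point $y$, then it
  factors through the blow-up of $y$.
\item
  On a regular surface, finitely many blow-ups of closed points make a given
  nonzero ideal invertible, with support a strict normal crossings divisor.
\end{itemize}
In the next three lemmas, $Y$ is a regular surface with function field $K$, and
$L/K$ is a finite extension of any degree.

\begin{lem} \label{lem:minimal}
  Suppose that $Y'\to Y$ is a regular modification with $Y'_L$ regular. Then
  $Y'\to Y$ factors through every term of the canonical sequence, and this
  sequence terminates.
\end{lem}

\begin{proof}
Assume that $Y'$ dominates $Y_i$, and let $y\in S_i$. The morphism $Y'\to Y_i$
cannot be an isomorphism over a neighborhood of $y$, because $Y'_L$ is regular.
Hence it factors through $Y_{i+1}$. As long as $S_i\neq\emptyset$, the morphism
$Y'\to Y_{i+1}$ contracts fewer curves than $Y'\to Y_i$.
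\end{proof}

\begin{lem} \label{lem:dominate}
  Let $\tilde X\to Y_L$ be a modification. There is a regular modification
  $Y'\to Y$ such that $Y'_L\to Y_L$ factors through $\tilde X$.
\end{lem}

\begin{proof}
By the flattening theorem \cite[Premi\`ere partie, 5.2.2]{RG71}, there is a
modification $Y''\to Y$ such that the strict transform $X''$ of $\tilde X$ is
flat over $Y''$. The morphism $X''\to Y''$ is proper, flat and generically
finite, so it is finite. Since $X''$ is integral with function field $L$, its
normalization is $Y''_L$. Any regular modification $Y'$ of $Y''$ now gives
morphisms $Y'_L\to Y''_L\to X''\to\tilde X$.
\end{proof}

\begin{lem} \label{lem:etale}
  Suppose that $Y=\Spec R$ is local. Let $R\to R_1$ be a local homomorphism
  which is a localization of an \'etale one, and let $K_1$ be the fraction field
  of $R_1$. Assume that all factors of $L\otimes_KK_1$ are $K_1$-isomorphic to
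  one field $L_1$. Then the canonical sequence of $(Y,L)$ terminates if and only
  if that of $(\Spec R_1,L_1)$ does.
\end{lem}

\begin{proof}
Normalization, singular loci and blow-ups commute with the base change
$R\to R_1$. In particular, $(Y_i)_L\otimes_RR_1$ is a disjoint union of copies of
$(Y_i\otimes_RR_1)_{L_1}$. So the second sequence is the base change of the
first. The claim follows because $R_1$ is faithfully flat over $R$.
\end{proof}

\subsection{} \label{sec2.2}

Let $R$ be a two-dimensional local ring of a regular surface, with residue field
$k$. Let $Z$ be a regular surface which is proper, surjective and generically
finite over $\Spec R$. Divisors supported in the closed fiber of $Z$ have
intersection numbers, which we compute over $k$. The canonical divisor $K_Z$
satisfies the adjunction formula
\begin{equation} \label{eq:adj}
    K_Z\cdot C=-C^2-2\chi(\OO_C)
\end{equation}
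for every effective divisor $C$ supported in the closed fiber. If $W\to Z$ is the
blow-up of a $k$-rational point $w$, and $\tilde E$ is the strict transform of an
integral curve $E$ in the closed fiber, then
\begin{equation} \label{eq:blowup}
    K_W\cdot\tilde E=K_Z\cdot E+\mult_wE.
\end{equation}
The exceptional curves $E$ of a minimal resolution satisfy $K_Z\cdot E\geq0$.
For these facts in the present generality see \cite[Theorem 2.25 and Chapter
10]{Kol13}.

\begin{defn} \label{def:weight}
  Let $x$ be a singular point of $Y_L$, and let $n(x)\geq1$ be the number of
  integral exceptional curves over $x$ on the minimal resolution $Z$. The {\em
  weight} of $x$ is
  \[
     \mu(x):=\begin{cases}
        2n(x)+1, & \text{if $K_Z\cdot E=0$ for all these curves $E$,}\\
        2n(x),   & \text{otherwise.}
     \end{cases}
  \]
\end{defn}

By \eqref{eq:adj}, a change of the field over which we compute multiplies
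$K_Z\cdot E$ by a positive number. So $\mu(x)$ depends only on the local ring at
$x$. Note also that any resolution has at least $n(x)$ exceptional curves over
$x$, with equality only if it is minimal over $x$.

A point $x$ of a normal surface is {\em rational} if $H^1(Z,\OO_Z)=0$ for one,
and hence every, resolution $Z$ of its local scheme. Regular points are rational.
If a normal surface has only rational points, then so does each of its normal
modifications \cite[Proposition 1.2]{Lip69}.

\begin{lem} \label{lem:two}
  Let $x$ be a rational singular point of $Y_L$, and let $C\neq0$ be an
  effective divisor on the minimal resolution $Z$, supported over $x$. Then
  \[
       -C^2\geq 2+K_Z\cdot C\geq 2.
  \]
\end{lem}

\begin{proof}
We may localize at $x$. The fibers of the resolution have dimension at most one,
so $H^1(\OO_Z)\to H^1(\OO_C)$ is surjective. Hence $H^1(\OO_C)=0$ and
$\chi(\OO_C)\geq1$. Now apply \eqref{eq:adj} and the inequality
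$K_Z\cdot C\geq0$.
\end{proof}

\section{Infinite chains of singular points} \label{sec3}

Here we prepare the negative results. Throughout this section $k$ is an
algebraically closed field of characteristic $p\geq0$.

\subsection{} \label{sec3.1}

The obstruction below is a toric form of the one found by Abhyankar \cite{Abh56}
for tame cyclic covers. The point is that it depends only on the ramification
index, so it applies equally to wild and to inseparable extensions.

\begin{prop} \label{prop:chain}
  Let $Y$ be a smooth surface over $k$ with function field $K$, and let $L/K$ be
  finite. Let $y_0\in Y$ be a closed point with regular parameters $(a,b)$.
  Suppose that $Y_L$ has a regular point $x_0$ over $y_0$, with regular
  parameters $(s,b)$, such that
  \[
       a=\text{\rm unit}\cdot s^e,\qquad e\geq4.
  \]
  Then there are points $y_1,y_2,\ldots$, with $y_{i+1}$ on the exceptional curve
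  of the blow-up of $y_i$, such that for every $i\geq1$ the normalization in $L$
  has a singular point over $y_i$.
\end{prop}

\begin{proof}
View $N=\ZZ^2$ as the dual of the lattice of monomials in $a,b$. Consider the
ordered bases $\tau=(v_1,v_2)$ of $N$ obtained from the standard basis by the
moves
\[
    (v_1,v_2)\mapsto(v_1,v_1+v_2),\qquad (v_1,v_2)\mapsto(v_1+v_2,v_2).
\]
Each $\tau$ defines a point $y_\tau$ infinitely near to $y_0$, whose regular
parameters $\xi,\eta$ are the monomials dual to $v_1,v_2$. The two moves give two
points on the exceptional curve of the blow-up of $y_\tau$.

Let $A$ be the local ring at $x_0$. It is a localization of an \'etale
$k[s,b]$-algebra. Replacing $a$ by $s^e$ in $\xi$ and $\eta$ changes them by
units of $A$. Therefore the normalization of $A[\xi,\eta]$ is the base change to
$A$ of the affine toric surface $U_\tau$ defined by the cone spanned by $v_1,v_2$
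and by the lattice
\[
     N':=\{\,v\in N\mid v(a)\in e\ZZ\,\}.
\]
The torus-fixed point of $U_\tau$ gives a point of the normalization over
$y_\tau$. This point is regular if and only if $U_\tau$ is smooth.

Call $(\alpha,\beta):=(v_1(a),v_2(a))\in(\ZZ/e)^2$ the {\em type} of $\tau$.
Suppose that $\alpha=\pm1$, and let $o$ be the order of $\beta$. The primitive
vectors of $N'$ on the two rays are $ev_1$ and $ov_2$. They span a sublattice of
index $eo$ in $N$, while $N'$ has index $e$. So $U_\tau$ is singular whenever
$\alpha=\pm1$ and $\beta\neq0$.

The moves send $(\alpha,\beta)$ to $(\alpha,\alpha+\beta)$ and to
$(\alpha+\beta,\beta)$. The standard basis has type $(1,0)$, and from there we
reach $(1,1)$ and then $(1,2)$. After that we repeat the cycle
\[
   (1,2)\to(1,3)\to\cdots\to(1,-2)\to(-1,-2)\to(-1,-3)\to\cdots\to(-1,2)\to(1,2).
\]
For $e=4$ this reads $(1,2)\to(-1,2)\to(1,2)$. Since $e\geq4$, all second
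entries in the cycle lie in $\{2,\ldots,e-2\}$ and are nonzero.
\end{proof}

In particular, the canonical sequence of the local scheme at $y_1$ does not
terminate. A further extension makes this obstruction birational.

\begin{cor} \label{cor:birational}
  In the situation of Proposition \ref{prop:chain} there is a finite extension
  $K_1/K$, linearly disjoint from $L$, such that no smooth projective model of
  $K_1$ has a smooth normalization in $L_1:=LK_1$.
\end{cor}

\begin{proof}
Let $R$ be the local ring at $y_1$, with regular parameters $u,v$. Choose a prime
$\ell\geq3$ which differs from $p$ and does not divide $[L:K]$. Set
\[
     K_1:=K(w_1,w_2),\qquad w_1^\ell=1-u^\ell,\quad w_2^\ell=1-v^\ell.
\]
The degree of $K_1/K$ is a power of $\ell$, so $K_1$ is linearly disjoint from
$L$. The normalization of $R$ in $K_1$ is \'etale over $R$. Let $R_1$ be its
localization at a maximal ideal. By Lemma \ref{lem:etale}, the canonical sequence
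of $(\Spec R_1,L_1)$ does not terminate.

Let $\Phi$ be the Fermat curve of degree $\ell$. The pairs $(u,w_1)$ and
$(v,w_2)$ make $K_1$ a finite extension of $k(\Phi\times\Phi)$. Let $T$ be the
normalization of $\Phi\times\Phi$ in $K_1$. The ring $R_1$ dominates a local ring
of $T$ that contains $u$ and $v$, and these generate the maximal ideal of $R_1$.
By Zariski's main theorem, $R_1$ is equal to this local ring.

Now let $Y'$ be a smooth projective model of $K_1$. Since $\Phi$ has positive
genus, the rational map from $Y'$ to $\Phi\times\Phi$ is a morphism, and it
factors through $T$. So $Y'\times_T\Spec R_1$ is a regular modification of
$\Spec R_1$. By Lemma \ref{lem:minimal}, its normalization in $L_1$ is singular.
\end{proof}

\subsection{} \label{sec3.2}

To apply this to a given group, we need covers of curves with a prescribed
inertia group. The following lemma is well known. We include the usual
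approximation argument, which goes back to van der Waerden.

\begin{lem} \label{lem:realize}
  Let $H\subset G$ be finite groups with $|G|\geq4$, and suppose that $H$ is the
  Galois group of an extension $M/k((t))$. Then there is a connected $G$-Galois
  cover of smooth curves over $k$ having a point with inertia group $H$.
\end{lem}

\begin{proof}
Put $n:=|G|$ and embed $G$ in $S_n$ by the regular representation. Choose four
places of $k(t)$, the first being $t=0$. Over the four completions choose monic
separable polynomials $f_0,\ldots,f_3$ of degree $n$ as follows.
\begin{itemize}
\item $f_0$ defines the \'etale algebra $M^{[G:H]}$.
\item $f_1$ is irreducible.
\item $f_2$ has an irreducible factor of degree $n-1$.
\item $f_3$ is the product of an irreducible quadratic and $n-2$ linear factors.
\end{itemize}
The irreducible factors can be taken to be separable Eisenstein polynomials. By
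weak approximation and Krasner's lemma, there is a monic polynomial over $k(t)$
that defines the same four \'etale algebras. Its Galois group is doubly transitive
and contains a transposition, so it is $S_n$. The splitting field $\Omega$ has a
place over $t=0$ whose decomposition group is $H\subset S_n$. As $k$ is
algebraically closed, this is also the inertia group. The extension
$\Omega/\Omega^G$ has the required property.
\end{proof}

\section{The proof of Theorem \ref{mainthm}} \label{sec4}

In this section $Y$ is a regular surface and $d:=[L:K]\leq3$. We write $X:=Y_L$.

\subsection{} \label{sec4.1}

The theorem will follow from the next statement.

\begin{prop} \label{prop:drop}
  Suppose that $X$ has only rational singularities. Let $x\in X$ be a singular
  point, with image $y\in Y$. Let $Y'\to Y$ be the blow-up of $y$, and set
  $X':=Y'_L$. Then every singular point $x'$ of $X'$ over $y$ satisfies
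  \[
        \mu(x')<\mu(x).
  \]
\end{prop}

Let us first deduce Theorem \ref{mainthm}. Assume that $X$ has only rational
singularities. Then so has $(Y_i)_L$ for every $i$. Every singular point of
$(Y_{i+1})_L$ lies over a point of $S_i$. By Proposition \ref{prop:drop}, the
largest weight of a singular point drops at each step of the canonical sequence.
It is at most $2n+1$ at the start, and every weight is at least $2$. So
$S_{2n}=\emptyset$, which proves (ii).

In general, apply Lemma \ref{lem:dominate} to a resolution $\tilde X$ of $X$. We
get a regular modification $Y^*\to Y$ such that $Y^*_L$ is a normal modification
of $\tilde X$. Thus $Y^*_L$ has only rational singularities. By (ii), some regular
modification of $Y^*$ has a regular normalization in $L$. Lemma \ref{lem:minimal}
now gives (i). For the last assertion of the theorem, apply (i) to a regular
modification of the target.

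\subsection{} \label{sec4.2}

It remains to prove Proposition \ref{prop:drop}. We may replace $Y$ by $\Spec R$,
where $(R,\m,k)$ is the local ring at $y$. Let $Z\to X$ be the minimal
resolution. Write
\[
       \m\OO_Z=\OO_Z(-D)\cdot J,
\]
where $D$ is an effective divisor and the ideal $J$ has finite colength. The
support of $D$ is the union of all exceptional curves of $Z\to X$. Accordingly
$D=\sum D_{x_i}$, where $x_i$ runs over the singular points of $X$, and the
divisors $D_{x_i}$ are nonzero and pairwise disjoint.

Blow up a point at which $J$ is not the unit ideal, divide the pullback of $J$ by
the largest possible power of the exceptional ideal, and repeat. After blowing up
finitely many points $w_1,\ldots,w_q$ we arrive at a morphism $\pi:W\to Z$ with
\[
    \m\OO_W=\OO_W(-D_W),\qquad D_W=\pi^*D+\sum_{j=1}^q m_jF_j,\qquad m_j\geq1.
\]
Here $F_j$ is the total transform of the exceptional curve over $w_j$. The
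divisors $\pi^*D,F_1,\ldots,F_q$ are pairwise orthogonal, and
$F_j^2=-[k(w_j):k]$.

Since $\m\OO_W$ is invertible, there is a morphism $g:W\to Y'$ of generic degree
$d$. The exceptional line $\Lambda\subset Y'$ satisfies $\Lambda^2=-1$ and
$g^*\Lambda=D_W$. The projection formula gives $D_W^2=-d$, that is,
\begin{equation} \label{eq:budget}
      \sum_i\big(-D_{x_i}^2\big)+\sum_{j=1}^q m_j^2\,[k(w_j):k]\;=\;d\;\leq\;3.
\end{equation}
By Lemma \ref{lem:two}, each term of the first sum is at least $2$. So $x$ is the
only singular point of $X$, and $q\leq1$. If $q=1$, then $w:=w_1$ is
$k$-rational, $m_1=1$ and $D^2=-2$.

As $W$ is normal, $g$ factors through a modification $h:W\to X'$. An integral
curve $C$ in the closed fiber of $W$ is contracted by $h$ if and only if it is
contracted by $g$, which happens if and only if $D_W\cdot C=0$. If $q=1$, then
$D_W\cdot F_1=-1$, so $F_1$ is not contracted.

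Let $E_1,\ldots,E_n$ be the exceptional curves of $Z\to X$, so that $n=n(x)$. We
have shown that every curve contracted by $h$ is one of their strict transforms
$\tilde E_1,\ldots,\tilde E_n$. Since $h$ is a resolution of $X'$, each singular
point $x'\in X'$ satisfies
\begin{equation} \label{eq:n}
      n(x')\;\leq\;\#\{\,i\mid h(\tilde E_i)=x'\,\}\;\leq\; n.
\end{equation}
There are now two cases.

\subsection{Case I: no base point lies on an exceptional curve}

Suppose that $q=0$, or that $q=1$ and $w$ lies on none of the $E_i$. Then
$D_W\cdot\tilde E_i=D\cdot E_i$ for all $i$. These numbers are not all zero,
because $D^2<0$. So some $\tilde E_i$ is not contracted, and \eqref{eq:n} gives
$n(x')\leq n-1$. Hence
\[
     \mu(x')\leq 2n-1<\mu(x).
\]

\subsection{Case II: the base point lies on an exceptional curve}

Suppose that $q=1$ and, say, $w\in E_1$. Since $D^2=-2$, Lemma \ref{lem:two} shows
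that $K_Z\cdot D=0$. Every $E_i$ occurs in $D$ and satisfies $K_Z\cdot E_i\geq0$.
It follows that $K_Z\cdot E_i=0$ for all $i$, and therefore
\[
       \mu(x)=2n+1.
\]
If $n(x')<n$, we are done. If $n(x')=n$, then both inequalities in \eqref{eq:n} are
equalities. So $W$ is the minimal resolution over $x'$, and $\tilde E_1$ is one of
its exceptional curves. By \eqref{eq:blowup},
\[
       K_W\cdot\tilde E_1=\mult_wE_1>0.
\]
Thus $\mu(x')=2n<\mu(x)$. This completes the proof of Proposition \ref{prop:drop}
and of Theorem \ref{mainthm}. \qed

\section{The proof of Theorem \ref{galthm}} \label{sec5}

\subsection{} \label{sec5.1}

We begin with Part (i). For a point $x$ of a surface on which $G$ acts, let
$I_x\subset G$ be the inertia group. It consists of the elements that fix $x$ and
act trivially on $k(x)$. Let $p$ be the characteristic of $k(x)$. We say that $x$
is {\em triangular} if $I_x$ has a normal $p$-subgroup whose quotient is abelian of
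order prime to $p$. For $p=0$ this means that $I_x$ is abelian.

\begin{lem} \label{lem:triangular}
  There is a $G$-equivariant regular modification $\tilde X\to Y_L$ all of whose
  points are triangular.
\end{lem}

\begin{proof}
Start with the minimal resolution $Z$ of $Y_L$, on which $G$ acts. Recall that for
every $z\in Z$, the kernel of $I_z\to\GL(\m_z/\m_z^2)$ is a $p$-group, where $p$ is
the characteristic of $k(z)$ (it is trivial if $p=0$). In particular, points of
codimension one are triangular.

For each subgroup $H\neq1$, the set $Z^H=\{z\mid H\subset I_z\}$ is a proper closed
subset of $Z$. Let $\Sigma$ be the set of points of codimension two that form an
irreducible component of some $Z^H$. This set is finite and $G$-stable. Let
$\tilde X$ be the blow-up of $\Sigma$.

If $z\notin\Sigma$ and $I_z\neq1$, then $I_z\subset I_\xi$ for a point $\xi$ of
codimension one that specializes to $z$. Either $k(\xi)$ and $k(z)$ have the same
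characteristic, or $k(\xi)$ has characteristic zero and $I_\xi$ is cyclic. In both
cases $z$ is triangular.

Now let $x\in\tilde X$ lie over $z\in\Sigma$. Then $I_x\subset I_z$, and $x$
determines an $I_x$-stable line in $(\m_z/\m_z^2)\otimes k(x)$. The actions on this
line and on the quotient give a homomorphism $I_x\to(k(x)^\times)^2$, whose kernel
is a $p$-group. So $x$ is triangular.
\end{proof}

By Lemma \ref{lem:minimal} we may replace $Y$ by any regular modification. Using
Lemma \ref{lem:dominate}, we arrange that $X:=Y_L$ dominates $\tilde X$. Inertia
groups can only shrink under an equivariant modification, so every point of $X$ is
triangular. After further blow-ups, $X\to Y$ is also \'etale outside a strict normal
crossings divisor.

\begin{lem} \label{lem:small}
  If $x\in X$ is singular, then $|I_x|\leq3$.
\end{lem}

\begin{proof}
Let $p$ be the characteristic of $k(x)$, and let $P\subset I_x$ be the normal
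$p$-subgroup. Suppose first that $P\neq1$. By Conditions (a) and (b) of Definition
\ref{def:adm}, $P$ has order $p\in\{2,3\}$. If $I_x\neq P$, then $P$ and an element of
prime order different from $p$ generate a group of order six in which $P$ is normal.
This group is cyclic, or else it is $S_3$ and $p=3$. These possibilities are excluded
by (a) and (c). So $|I_x|=p\leq3$.

Suppose now that $P=1$ and $|I_x|>3$. By (a) we have $I_x\cong(\ZZ/\ell)^r$, with
$\ell\in\{2,3\}$ different from $p$ and $r\geq2$. Let $R$ be the strict henselization
of $Y$ at the image of $x$. The strict henselization of $X$ at $x$ is the integral
closure of $R$ in a Galois extension with group $I_x$. This extension is unramified
outside $uv=0$, for suitable regular parameters $u,v$. The ring $R$ is factorial,
contains the $\ell$th roots of unity, and its units are $\ell$th powers. By Kummer
theory, $r=2$ and the integral closure is $R[u^{1/\ell},v^{1/\ell}]$. This ring is
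regular, which is a contradiction.
\end{proof}

Let $x\in X$ be a singular point with image $y$, and put $K_1:=L^{I_x}$. The
morphism $Y_{K_1}\to Y$ is \'etale at the image of $x$. Let $R_1$ be the local ring of
$Y_{K_1}$ at this point. By Lemma \ref{lem:small} we have $[L:K_1]\leq3$. So the
canonical sequence of $(\Spec R_1,L)$ terminates, by Theorem \ref{mainthm}.

Since $L/K$ is Galois, every factor of $L\otimes_KK_1$ is $K_1$-isomorphic to $L$.
Lemma \ref{lem:etale} shows that the canonical sequence of $(\Spec\OO_{Y,y},L)$
terminates as well. Only finitely many points $y$ occur, and Part (i) follows.

\subsection{} \label{sec5.2}

For Part (ii), suppose that $G$ is not $p$-admissible. Then $G$ has a subgroup $H$ of
order at least four of one of the following kinds:
\begin{itemize}
\item $H$ is cyclic;
\item $p>0$ and $H\cong(\ZZ/p)^2$;
\item $p=3$ and $H\cong S_3$.
\end{itemize}
Each of these groups is a Galois group over $k((t))$. In the first two cases this
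follows from Kummer and Artin--Schreier--Witt theory. In the third case, complete the
extension $k(s)/k((s^3-s)^2)$ at $s=\infty$.

By Lemma \ref{lem:realize} there is a connected $G$-Galois cover $C\to B$ of smooth
curves with a point of ramification index $e=|H|\geq4$. Let $s$ be a uniformizer at
this point, and let $a$ be a uniformizer at its image. The cover
\[
      C\times\Spec k[b]\longrightarrow B\times\Spec k[b]
\]
satisfies the hypothesis of Proposition \ref{prop:chain} at the point $s=b=0$.
Corollary \ref{cor:birational} gives an extension $L_1/K_1$ for which no smooth
projective model of $K_1$ has a smooth normalization in $L_1$. By linear disjointness
this extension is again Galois with group $G$. This proves Theorem \ref{galthm}. \qed

\end{document}
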